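\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}

\begin{document}

\title{Coulter-Do-Moskovsky Conjecture in High Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the deformed monotone Hurwitz polynomials are
real-rooted and interlace, for every ramification profile, once the
genus exceeds a constant multiple of the degree. The same holds for
their $b$-deformation, for each $b>0$.
\end{abstract}

\maketitle

\section{Introduction}

In their work \cite{CDM} on integration over complex Grassmannians,
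Coulter, Do and Moskovsky attach a polynomial $H_g(\mu;t)$ to each
genus $g$ and each profile $\mu=(\mu_1,\dots,\mu_n)$ of degree
$d=\sum\mu_i$. Up to a positive factor, it counts the transitive
factorizations of a permutation of cycle type $\mu$ into $2g-2+n+d$
transpositions $(a_i\,b_i)$, with $a_i<b_i$ and
$b_1\leq b_2\leq\cdots$. The exponent of $t$ records the number of
distinct $b_i$. They conjecture that these polynomials have only real
roots, and that increasing one part of $\mu$ by one produces
interlacing roots. Coulter and Do \cite{CD} extend the conjecture to a
deformation with a Jack parameter $b$, where $b=1$ corresponds to real
Grassmannians.

The simplest case $(g,n)=(0,1)$ is that of the Narayana polynomials.
Real-rootedness in genus zero is the subject of the recent paper
\cite{Z}. At the other end, one can fix $\mu$ and let $g\to\infty$. The
limit of the roots is predicted in \cite[Conjecture 3.15]{CDM}; see
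also the notes \cite{An,Au}, which we know only from the bibliography
of \cite{Z}. For fixed $\mu$ the generating series over all genera is a
rational function, and its outermost pole governs the limit, as for
other Hurwitz numbers \cite{DHR,ALR}. However, the next pole
contributes a term of relative size about $d\exp(-2g/d)$. The outermost
pole therefore stops being dominant when $g$ is below
$\frac12d\log d$. The same threshold appears in the work of Louf and
Teyssier \cite{LT} on double Hurwitz numbers. For high genus
asymptotics when $t=1$ and $n=1$, see Barazer and Louf \cite{BL}.

In this paper we prove both parts of the conjecture for $g\geq Cd$.
The constant $C$ depends only on $b$, and there is no restriction on
the number or the sizes of the parts. We also locate every root. We do
not prove the whole conjecture: our method says nothing about $g<Cd$.

The proof goes as follows. We write $H_g(\mu;t)$ as a contour integral
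and shrink the contour past a positive proportion of the poles. These
poles are simple, and their residues have an exact expression in terms
of data of small degree. For negative $t$ the residues oscillate, and
their sum can be exponentially smaller than the largest of them. We
show by a formal power series argument that the sum is, up to a
negligible error, the imaginary part of an exponential. Counting the
half-turns of its phase gives all the roots, and comparing two phases
gives the interlacing.

Several ingredients come from earlier work. The relation between
monotone Hurwitz numbers and inverse Wishart matrices is in \cite{CDO}.
Our residue formula is an exact version of the one-eigenvalue instanton
of matrix models \cite{MSW}. The self-adjoint operator in
Lemma \ref{Few} is the Lax operator of Nazarov and Sklyanin \cite{NS}.
The induction in Lemma \ref{Polymer} is the usual one for polymer
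systems \cite{GK,Dob}.

Section \ref{Sec2} collects known formulas, and Section \ref{Sec3}
states the conjecture and our theorem. Section \ref{Sec4} contains the
estimates that follow from the Cut-Join Equation. We compute the
residues in Section \ref{Sec5} and sum them in Section \ref{Sec6}. The
last two sections treat the two parts of the conjecture.

\section{Laguerre Integral and Cut-Join Equation} \label{Sec2}

Fix $b\geq0$ and put $\alpha=1+b$. The letters $C$ and $c$ denote
positive constants that depend only on $b$ and may change from line to
line. A partition $\nu$ with $m_i$ parts equal to $i$ has size $|\nu|$,
length $\ell(\nu)$, and $z_\nu=\prod i^{m_i}m_i!$. Note that
$z_\nu\leq|\nu|^{\ell(\nu)}$.

Grade $\mathbb{C}[p_1,p_2,\dots]$ by $\deg p_k=k$, and give it the
Hermitian product
$\langle p_\nu,p_\rho\rangle=\delta_{\nu\rho}\alpha^{\ell(\nu)}z_\nu$.
The adjoint of multiplication by $p_k$ is
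$p_k^*=\alpha k\,\partial/\partial p_k$. Let $J_\lambda$ be the Jack
functions \cite[VI.10]{Mac}. The box in row $i$ and column $j$ has
content $c(\square)=\alpha(j-1)-(i-1)$. Define
\begin{equation} \label{E:Z}
Z(p;N,M)=\sum_\lambda
\frac{J_\lambda(p)}{\langle J_\lambda,J_\lambda\rangle}
\prod_{\square\in\lambda}\frac{M+c(\square)}{N-c(\square)},
\qquad
\kappa_\nu(N,M)=\Big(\prod_ip_{\nu_i}^*\Big)\log Z\,\Big|_{p=0}.
\end{equation}
The cumulants $\kappa_\nu$ are polynomial in $M$ and rational in $N$.
They are symmetric in the parts of $\nu$, and $\kappa_\emptyset=0$.

For an integer $M\geq0$, consider the Laguerre weight
$$
\prod_{i=1}^Mx_i^{a}\exp(-x_i/\alpha)\prod_{i<j}|x_i-x_j|^{2/\alpha}
\quad\text{on }\mathbb{R}_{>0}^M,\qquad a=N/\alpha.
$$
By Selberg's formula its integral is
\begin{equation} \label{E:Selberg}
I(N,M)=\alpha^{M(a+1)+M(M-1)/\alpha}\prod_{j=0}^{M-1}
\frac{\Gamma(a+1+j/\alpha)\,\Gamma(1+(j+1)/\alpha)}{\Gamma(1+1/\alpha)}.
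\end{equation}
Write $\mathbb{E}$ for the normalized integral. The Laguerre case of
Kadell's formula \cite{K} reads, for $\ell(\lambda)\leq M$,
$$
\mathbb{E}\,J_\lambda(x)=J_\lambda(1^M)\,\alpha^{|\lambda|}
\prod_{i=1}^M
\frac{\Gamma(a+1+(M-i)/\alpha+\lambda_i)}{\Gamma(a+1+(M-i)/\alpha)},
\qquad J_\lambda(1^M)=\prod_{\square\in\lambda}(M+c(\square)).
$$
The polynomial $(x_1\cdots x_M)^{\lambda_1}J_\lambda(x^{-1})$ is
proportional to the Jack polynomial of
$(\lambda_1-\lambda_M,\dots,\lambda_1-\lambda_1)$. Hence, as in
\cite{FL}, $\mathbb{E}\,J_\lambda(x^{-1})$ equals the content product in
\eqref{E:Z}. With $T_k=\sum_ix_i^{-k}$, the Cauchy identity gives
\begin{equation} \label{E:Integral}
Z(p;N,M)=\mathbb{E}\exp\Big(\sum_{k\geq1}\frac{p_kT_k}{\alpha k}\Big).
\end{equation}
In degree $e$ this holds for $\re N>\alpha(e-1)$.

Integration by parts with $\sum_i\partial_{x_i}x_i^{1-k}$, for $N$
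large, gives the Cut-Join Equation
\begin{equation} \label{E:CJ}
Np_k^*Z=\Big(p_{k-1}^*+b(k-1)p_k^*+\sum_{j\geq1}p_jp_{k+j}^*
+\sum_{i+j=k}p_i^*p_j^*\Big)Z,\qquad k\geq1.
\end{equation}
Here $p_0^*=M$, and sums over $i+j=k$ always have $i,j\geq1$. By
rationality \eqref{E:CJ} holds for all $N$ and $M$. In terms of
cumulants, for a family of parts $\nu_S=(\nu_j)_{j\in S}$, it reads
\begin{equation} \label{E:CJ2}
\begin{split}
N\kappa_{k,\nu_S}={}&\kappa_{k-1,\nu_S}+b(k-1)\kappa_{k,\nu_S}
+\alpha\sum_{j\in S}\nu_j\kappa_{k+\nu_j,\nu_{S\setminus j}}\\
&+\sum_{i+j=k}\kappa_{i,j,\nu_S}
+\sum_{i+j=k}\ \sum_{I\sqcup J=S}\kappa_{i,\nu_I}\kappa_{j,\nu_J}.
\end{split}
\end{equation}
The term $\kappa_{0,\nu_S}$ means $M$ if $S$ is empty, and $0$
otherwise.

\section{The Coulter-Do-Moskovsky Conjecture} \label{Sec3}

Let $\mu$ have $n$ parts and size $d$. Let $g\geq0$ be an integer if
$b=0$, and an integer or half-integer if $b>0$. Put $r=2g-2+n+d$.
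Expanding at $N=\infty$, define
\begin{equation} \label{E:P}
P(s)=[N^{-r}]\,\kappa_\mu(N,-sN),\qquad
H_g(\mu;t)=\frac{(t-1)^d}{\mu_1\cdots\mu_n}\,P\Big(\frac1{1-t}\Big).
\end{equation}
For $b=0$, equation \eqref{E:CJ2} becomes the cut-and-join recursion of
\cite{CDM}, with $H_0(1;t)=1$. So these are the deformed monotone
Hurwitz polynomials. For general $b$, formula \eqref{E:Z} shows that
they are, up to positive factors, the $b$-Hurwitz numbers \cite{ChD}
with weight $(1-(1-t)z)/(1-z)$. These are the $bt$-monotone Hurwitz
numbers of \cite{CD}.

We write $\mu^+$ for any profile obtained by increasing one part of
$\mu$ by one.

\begin{conjecture}[{\cite[Conjectures 3.13, 3.14]{CDM},
\cite[Section 4.3]{CD}}]
The polynomial $H_g(\mu;t)$ is real-rooted, and its roots weakly
alternate with those of $H_g(\mu^+;t)$.
\end{conjecture}

For $d=1$ and $g>0$ the polynomial is zero, so we assume $d\geq2$.

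\begin{theorem} \label{Main}
For each $b\geq0$ there are constants $C,c>0$ such that the following
holds for every profile $\mu$ of size $d\geq2$ and every $g\geq Cd$.
\begin{enumerate}
\item The polynomial $H_g(\mu;t)$ has degree $d-1$ and simple real roots
$t_1<\dots<t_{d-2}<t_{d-1}=0$. They satisfy
$$
\Big|\frac{k\,t_k}{d-1-k}+1\Big|\leq C\exp(-cg/d),\qquad 1\leq k\leq d-2.
$$
\item The nonzero roots of $H_g(\mu^+;t)$ satisfy
$$
t_1^+<t_1<t_2^+<\dots<t_{d-2}<t_{d-1}^+<0.
$$
\end{enumerate}
\end{theorem}

By \eqref{E:Z}, the polynomial $P$ has degree at most $d$. We have
$Z=1$ for $M=0$, and $Z=\exp(-p_1/\alpha)$ for $M=-N$. Therefore
\begin{equation} \label{E:Ends}
P(0)=P(1)=0.
\end{equation}
The map $t\mapsto s=1/(1-t)$ is an increasing bijection from
$(-\infty,0)$ to $(0,1)$. So we have to find $d-2$ roots of $P$ in
$(0,1)$. From now on $s\in[0,1]$, and all estimates are uniform in $s$.

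\section{Size of the Cumulants} \label{Sec4}

In this section $N\neq0$ and $M$ are complex, with $|M|\leq2|N|$. We
put $D=|N|$ and $y=|\im N|$. We will use the elementary bound
\begin{equation} \label{E:14}
\sum_{i+j=k}\frac1{i^2j^2}\leq\frac{14}{k^2}.
\end{equation}
The first estimate is useful when there are few parts.

\begin{lemma} \label{Few}
If $y>0$ and $\nu$ has size $e\geq1$ and length $\ell$, then
$$
|\kappa_\nu|\leq\ell^{\ell}(\alpha e)^{\ell/2}(C/y)^e+2(32/D)^{e-1}.
$$
\end{lemma}

\begin{proof}
Define $u_0=M$ and $Nu_k=u_{k-1}+\sum_{i+j=k}u_iu_j$. By induction and
\eqref{E:14}, we have $|u_k|\leq2(32/D)^{k-1}k^{-2}$ for $k\geq1$. Put
$$
\widetilde Z=Z\exp\Big(-\sum_{k\geq1}\frac{u_kp_k}{\alpha k}\Big),
\qquad V_k=p_k^*\widetilde Z\quad(k\geq1),\qquad V_0=0.
$$
Then \eqref{E:CJ} becomes
\begin{equation} \label{E:Lax}
NV_k-(\mathcal LV)_k=V_{k-1}+2\sum_{i+j=k}u_iV_j
+\Big(b(k-1)u_k+\sum_{j\geq1}u_{k+j}p_j\Big)\widetilde Z,
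\end{equation}
where
$$
(\mathcal LV)_k=b(k-1)V_k+\sum_{j\geq1}p_jV_{k+j}+\sum_{i+j=k}p_i^*V_j.
$$
Consider the space of sequences $(f_1,\dots,f_e)$ with $f_k$
homogeneous of degree $e-k$, with squared norm $\sum\|f_k\|^2$. The
operator $\mathcal L$ preserves this space and is self-adjoint on it.
Hence $\|(N-\mathcal L)^{-1}\|\leq1/y$.

Let $\widetilde Z_e$ be the part of $\widetilde Z$ of degree $e$. Put
$v_0=1$, and for $e\geq1$ let $v_e$ be the norm of
$(p_k^*\widetilde Z_e)_{k}$. The operator $\sum p_kp_k^*$ is $\alpha$
times the degree, so $v_e^2=\alpha e\|\widetilde Z_e\|^2$ for $e\geq1$.
Since $[p_j^*,p_j]=\alpha j$, we get for all $e\geq0$
$$
\|\widetilde Z_e\|\leq v_e,\qquad
\|p_j\widetilde Z_e\|\leq\sqrt{\alpha(j+1)}\,v_e.
$$
Take the part of degree $e-k$ in \eqref{E:Lax}, for each $k$. This gives
$$
yv_e\leq v_{e-1}+\sum_{i=1}^e|u_i|\big(2+bi+\sqrt\alpha\,i^{3/2}\big)v_{e-i}
\leq C\sum_{i=1}^e(32/y)^{i-1}v_{e-i}.
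$$
By induction $v_e\leq(C/y)^e$, with a larger $C$. For every partition
$\rho$, the Cauchy-Schwarz inequality now bounds
$(\prod p^*_{\rho_i})\widetilde Z|_{p=0}$ by
$(\alpha|\rho|)^{\ell(\rho)/2}(C/y)^{|\rho|}$.

The cumulants of $\widetilde Z$ are obtained from these moments by a
sum over set partitions $\pi$ of $\{1,\dots,\ell\}$, with
coefficients $\pm(|\pi|-1)!$. The absolute values of these coefficients
add up to at most $\ell^\ell$. Finally, the cumulants of $Z$ and
$\widetilde Z$ agree for $\ell\geq2$, and differ by $u_e$ for $\ell=1$.
\end{proof}

To allow many parts, we apply \eqref{E:CJ2} to a small part. Put
$$
A=64\alpha,\qquad\delta=\frac1{4(b+4A)}.
$$

\begin{proposition} \label{Bound}
Let $\nu$ have size $e\geq1$ and length $\ell$. The inequality
\begin{equation} \label{E:Bound}
|\kappa_\nu(N,M)|\leq\frac2{e^2}\,\gamma^{e-1}\Big(\frac{Ae}D\Big)^{\ell-1}
\end{equation}
holds in each of the following cases:
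\begin{enumerate}
\item $e\leq\delta D$, with $\gamma=A/D$;
\item $e\leq4D$ and $y>0$, with $\gamma=CD/y^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases $N$ is not the content of a box in a diagram of size at
most $e$. We take $C\geq A$, so that $\gamma D\geq A$. Let $B(\nu)$ be
the right side of \eqref{E:Bound}. We use induction on $e$, starting
from $\kappa_1=M/N$. For $e\geq2$, let $X$ be the maximum of
$|\kappa_\nu|/B(\nu)$ over the partitions of size $e$, and let $\nu$
attain it.

Suppose that $\nu$ has a part $k\leq\delta D$. Write $\nu=(k,\nu_S)$ and
divide \eqref{E:CJ2} by $NB(\nu)$. The first four terms on the right
are bounded respectively by
$$
4/A,\qquad b\delta X,\qquad \alpha X/A,\qquad 4A\delta X.
$$
In the last term, let $e_1$ and $e_2$ be the sizes of the two factors.
The pair $(e_1,I)$ determines $i$, and
$\sum_{I\sqcup J=S}e_1^{|I|}e_2^{|J|}=e^{\ell-1}$. By \eqref{E:14} this
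term contributes at most $28/A$. Thus $X\leq\frac12+\frac12X$, and
$X\leq1$.

Otherwise all parts exceed $\delta D$, and we are in case (2). Then
$\ell\leq4/\delta$ and $(Ae/D)^{\ell-1}\geq c$. Since $2\leq e\leq4D$
and $y\leq D$, Lemma \ref{Few} gives
$$
|\kappa_\nu|\leq C'e^{2/\delta}\,(C'D/y^2)^{e-1},
$$
where $C'$ depends only on $b$. This is at most $B(\nu)$ for all
$e\geq2$ if $C$ is large enough.
\end{proof}

\section{Poles and Residues} \label{Sec5}

Put
$$
L=d-1,\qquad K=\lfloor\eta L\rfloor,\qquad\varepsilon=\exp(-g/d).
$$
Here $\eta>0$ is a constant depending only on $b$. We require
$\eta\leq\min(\delta/2,1/100)$, and $(1-3\eta)\alpha>1$ if $b>0$. One
more upper bound on $\eta$ will be imposed in Section \ref{Sec6}.

Consider the poles of $\kappa_\mu$ in the region
$|N|\geq(1-3\eta)\alpha L$. A box of a diagram of size at most $d$
whose content is in this region lies in the first row or, if $b=0$, in
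the first column. Moreover the diagram has size greater than $d/2$. It
follows from \eqref{E:Z} that these poles are simple. They lie at
points $N=\alpha m$ with $m$ an integer, $d/2\leq m\leq L$, and also at
$N=-m$ if $b=0$.

\begin{lemma} \label{ResZ}
Let $m\geq1$ be an integer. In degrees at most $2m$ in $p$, we have
\begin{multline*}
\Res_{N=\alpha m}Z(p;N,M)\\
=q_m(M)\,[x^{-m-1}]\,
\exp\Big(-\frac x\alpha+\sum_{k\geq1}\frac{p_kx^{-k}}{\alpha k}\Big)
Z\big((p_k-2x^k)_k;\alpha m+2,M-1\big),
\end{multline*}
where
$$
q_m(M)=\frac{M}{\alpha^m\,m!}\prod_{j=1}^m\frac{M+\alpha j}{1+\alpha j}.
$$
Only the terms of degree less than $m$ of the last factor contribute.
\end{lemma}

\begin{proof}
The last statement follows from homogeneity. Both sides are polynomial
in $M$ in each degree, so we may take $M$ to be a positive integer and
use \eqref{E:Integral}. Expand a product of the $T_k$ of degree
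$e\leq2m$ into monomials $\prod x_j^{-k_j}$. We continue the integral of
each monomial to $\re a>m-\frac12$.

If all $k_j\leq m$, the integral is holomorphic there. Otherwise
exactly one exponent exceeds $m$. Suppose it is $k_1$, and put $x=x_1$
and $h=k_1-m-1$. The region $x\geq1$ gives a holomorphic function. For
$x\leq1$, factor out $\prod_{j\geq2}x_j^{2/\alpha}$. This turns the
weight of the other variables into the Laguerre weight with parameters
$(N+2,M-1)$. Replace the remaining factor
$$
\exp(-x/\alpha)\prod_{j\geq2}|1-x/x_j|^{2/\alpha}
$$
by its Taylor polynomial of degree $h$ at $x=0$. The error is bounded by
a multiple of
$$
x^{h+1}\Big(1+\sum_{j\geq2}x_j^{-1}\Big)^{h+1}
\prod_{j\geq2}(1+x_j^{-1})^{2/\alpha}.
$$
This follows from Taylor's theorem if all $x/x_j\leq\frac12$, and by
bounding each term otherwise. Since $k_j+h+1\leq e-m\leq m$ for
$j\geq2$, the integral of the error is holomorphic for
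$\re a>m-\frac12$.

Among the Taylor terms, only $x^h$ produces a pole at $a=m$, through
$\int_0^1x^{a-m-1}dx=\alpha/(N-\alpha m)$. Near $x=0$ we have
$$
\prod_{j\geq2}(1-x/x_j)^{2/\alpha}
=\exp\Big(-\sum_{k\geq1}\frac{2x^k}{\alpha k}\sum_{j\geq2}x_j^{-k}\Big),
$$
which shifts $p_k$ to $p_k-2x^k$. There are $M$ choices of the
distinguished variable. We obtain the formula with the constant
$\alpha M\,I(\alpha m+2,M-1)/I(\alpha m,M)$, and this equals $q_m(M)$ by
\eqref{E:Selberg}.
\end{proof}

We now pass to cumulants. Put $N=\alpha m$ and $M=-s\alpha m$. For
$S\subset\{1,\dots,n\}$, define the formal series
\begin{equation} \label{E:w}
w_S=x^{|\mu_S|}\Big(\sum_\rho
\frac{(-2/\alpha)^{\ell(\rho)}x^{|\rho|}}{z_\rho}\,
\kappa_{\mu_S,\rho}(N+2,M-1)-\kappa_{\mu_S}(N,M)\Big),
\end{equation}
where $\rho$ runs over all partitions. For $U\subset\{1,\dots,n\}$, let
$\Xi_U$ be the sum of $\prod w_{S_i}$ over all families $\{S_i\}$ of
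disjoint nonempty subsets of $U$, including the empty family. Put
$$
Y(x,m)=\exp(w_\emptyset-x/\alpha)\,\Xi_{\{1,\dots,n\}}
$$
and
\begin{equation} \label{E:Omega}
\Omega(m)=\frac{(\alpha m)^{r-1}\alpha^{1-m}}{\pi}\cdot
\frac{\Gamma(1+sm)\,\Gamma(1+(1-s)m)\,\Gamma(1+1/\alpha)}
{\Gamma(1+m)\,\Gamma(1+m+1/\alpha)}.
\end{equation}

\begin{corollary} \label{Residue}
For an integer $m$ with $d/2\leq m\leq L$,
$$
\Res_{N=\alpha m}N^{r-1}\kappa_\mu(N,-sN)
=-\sin(\pi sm)\,\Omega(m)\,[x^{L-m}]\,Y(x,m).
$$
\end{corollary}

\begin{proof}
The polar part of $Z$ at $N=\alpha m$ starts in degree $m+1>d/2$. Hence
$\Res\log Z=(\Res Z)/Z$ in degree $d$, and only regular terms of $1/Z$
occur. Insert Lemma \ref{ResZ} and apply $\prod p_{\mu_i}^*$ at $p=0$.
Each $p_{\mu_i}^*$ acts either on $\exp(\sum p_kx^{-k}/\alpha k)$,
giving $x^{-\mu_i}$, or on the quotient of the two series $Z$. Writing
this quotient as an exponential, we get
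$q_m(M)[x^{-m-1}]x^{-d}Y$. The pole is simple, so we may set
$M=-s\alpha m$. It remains to use
$$
\prod_{j=0}^m(j-sm)
=-\frac{\sin(\pi sm)}{\pi}\,\Gamma(1+sm)\,\Gamma(1+(1-s)m). \qedhere
$$
\end{proof}

For $0\leq e\leq K$, define
\begin{equation} \label{E:a}
a_e=\frac{\Omega(L-e)}{\Omega(L)}\,[x^e]\,Y(x,L-e),
\qquad
\Sigma(\zeta)=\sum_{e=0}^Ka_e\zeta^e.
\end{equation}
The $a_e$ are real continuous functions of $s$, and $a_0=1$. Let
$\chi=2$ if $b=0$, and $\chi=1$ if $b>0$.

\begin{proposition} \label{Contour}
We have
$$
\Big|\frac{P(s)}{\chi\,\Omega(L)}
+\sum_{e=0}^Ka_e\sin\big(\pi s(L-e)\big)\Big|\leq(C\varepsilon^c)^d.
$$
\end{proposition}

\begin{proof}
Write $P(s)$ as the integral of $N^{r-1}\kappa_\mu(N,-sN)/2\pi i$ over
a large circle. Shrink it to the circle $\mathcal C$ of radius
$\alpha(L-K-\eta)$. Since $K+\eta\geq\eta(K+1)\geq\eta^2L$, this radius
lies between $(1-2\eta)\alpha L$ and $(1-\eta^2)\alpha L$.

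We cross the poles $\alpha(L-e)$ for $0\leq e\leq K$, and for $b=0$ also
their negatives. For $b=0$, transposing the diagrams in \eqref{E:Z}
gives $\kappa_\mu(-N,-M)=(-1)^r\kappa_\mu(N,M)$. So opposite poles have
equal residues. By Corollary \ref{Residue}, it remains to bound the
integral over $\mathcal C$.

Consider the annulus $(1-3\eta)\alpha L\leq|N|\leq(1+\eta)\alpha L$. Let
$\Pi(N)$ be the product of $(N-N_0)/L$ over the possible poles $N_0$ in
it, of which there are at most $2L$. Then
$f(N)=\Pi(N)\kappa_\mu(N,-sN)$ is holomorphic on the annulus.
Proposition \ref{Bound}(2) gives there
$$
\log|f(N)|\leq d\log\frac CL+2d\log\frac{|N|}{|\im N|}.
$$
A disc of radius $\eta\alpha L$ centered on $\mathcal C$ lies in the
annulus, and the mean of $\log(|N|/|\im N|)$ over it is at most $C$. As
$\log|f|$ is subharmonic, we get $|f|\leq(C/L)^d$ on $\mathcal C$.

Seen from a point of $\mathcal C$, the $j$-th nearest point $N_0$ on
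either half-axis is at distance at least $\eta j/2$. Since
$j!/L^j\geq\exp(-L)$, this gives $|\Pi|\geq C^{-d}$ on $\mathcal C$. The
integral over $\mathcal C$ is therefore at most
$$
(C/L)^d(\alpha L)^r(1-\eta^2)^r.
$$
On the other hand $\Gamma(1+sL)\Gamma(1+(1-s)L)\geq\Gamma(1+L/2)^2$, so
Stirling's formula gives $\Omega(L)\geq(c/L)^d(\alpha L)^r$. We conclude
with $r\geq2g$.
\end{proof}

\section{Formal Summation of the Residues} \label{Sec6}

We will bound the coefficients of the formal logarithm
$$
\log\Sigma(\zeta)=\sum_{k=1}^Kf_k\zeta^k\pmod{\zeta^{K+1}}.
$$
There is nothing to do if $K=0$. So in this section $K\geq1$, and hence
$L\geq100$. Only the coefficients of $Y$ up to $x^K$ matter. We
therefore truncate each $w_S$ at degree $K$ in $x$, which makes $Y$ an
entire function of $x$. We also allow $m$ to be complex. Let $Y^+$ be
the function built in the same way from $\mu^+$, with the same $K$.

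\begin{lemma} \label{Polymer}
There is $z_0>0$, depending on $b$ but not on $\eta$, such that for
$|z|\leq z_0$ and $|m-L|\leq L/4$ we have
$$
Y(Lz,m)=\exp\Phi(z,m),\qquad Y^+(Lz,m)=\exp\Phi^+(z,m).
$$
Here $\Phi$ and $\Phi^+$ are holomorphic and vanish at $z=0$. They
satisfy $|\Phi|\leq5L$ and $|\Phi^+-\Phi|\leq2$.
\end{lemma}

\begin{proof}
If $|N'-N|$ and $|M'-M|$ are at most $L/10$, then $|N'|\geq L/2$ and
$|M'|\leq2|N'|$. So Proposition \ref{Bound}(1) applies at $(N',M')$ to
every $\nu$ of size $e\leq K$ and length $\ell$. Using
$e^\ell\leq\ell!\exp(e)$, and then Cauchy's estimate, we find $C_1\geq1$
with
\begin{align*}
|\kappa_\nu(N',M')|&\leq C_1^e\,\ell!\,L^{2-e-\ell},\\
|\kappa_\nu(N+2,M-1)-\kappa_\nu(N,M)|&\leq C_1^e\,\ell!\,L^{1-e-\ell}.
\end{align*}

Put $u=1/100$ and $z_0=u/C_1$. Let $x=Lz$ and $j=|S|$. In \eqref{E:w},
the term $\rho=\emptyset$ and the subtracted term together contribute
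at most $u^jj!\,L^{1-j}$. For the other terms we use
$$
\sum_{\ell(\rho)=i}\frac{u^{|\rho|}}{z_\rho}\leq\frac{(2u)^i}{i!},
\qquad (i+j)!\leq2^{i+j}\,i!\,j!.
$$
They contribute at most $(2u)^jj!\,L^{2-j}\sum_{i\geq1}(8u/L)^i$. Thus
$$
|w_S|\leq2(2u)^j\,j!\,L^{1-j}.
$$
In particular $|w_\emptyset|\leq2L$. Since $n-1\leq L$, we have for each
index $i$
\begin{equation} \label{E:KP}
\sum_{S\ni i}2^{|S|}|w_S|\leq2\sum_{j\geq1}j(4u)^j\leq1.
\end{equation}

We claim that $\Xi_U\neq0$ and
$|\Xi_U/\Xi_{U\setminus i}-1|\leq\frac12$ for $i\in U$. Indeed,
$$
\Xi_U=\Xi_{U\setminus i}+\sum_{i\in S\subset U}w_S\,\Xi_{U\setminus S}.
$$
By induction on $|U|$ we have
$|\Xi_{U\setminus S}/\Xi_{U\setminus i}|\leq2^{|S|-1}$, and the claim
follows from \eqref{E:KP}. So $\Xi_{\{1,\dots,n\}}$ is a product of $n$
ratios whose principal logarithms have modulus at most $1$. This gives
$\Phi$ and its bound.

The same estimates hold for $\mu^+$. If the part $\mu_i$ was increased,
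then the $w_S$ with $i\notin S$ are unchanged. Removing the index $i$
first, we see that only one of the $n$ ratios changes.
\end{proof}

The parameter $m$ in \eqref{E:a} depends on the coefficient that is
extracted. The next lemma shows that this does not spoil the bound on
the logarithm.

\begin{lemma} \label{Formal}
Let $0<R\leq1$ and $1\leq K\leq RL/4$. Let $\Psi(z,\xi)$ and
$\omega(\xi)$ be holomorphic for $|z|,|\xi|\leq2R$, with
$$
\Psi(0,\xi)=0,\qquad|\Psi|\leq C_0L,\qquad|\omega|\leq\varepsilon_0.
$$
Then for $1\leq k\leq K$, the coefficient of $\zeta^k$ in
$$
\log\Big(\sum_{e=0}^K\zeta^e\prod_{j=0}^{e-1}\omega(j/L)\cdot
[z^e]\exp\Psi(z,e/L)\Big)
$$
has modulus at most $L(C_2\varepsilon_0)^k$, where $C_2$ depends only on
$R$ and $C_0$.
\end{lemma}

\begin{proof}
Let $\varphi$ be holomorphic on $|z|\leq R$, $|\xi|\leq R'$, where
$R/2\leq R'\leq R$. Working modulo $\zeta^{K+1}$, put
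$$
\langle\varphi\rangle=\sum_{e=0}^K\zeta^e\prod_{j=0}^{e-1}\omega(j/L)
\cdot[z^e]\,\varphi(z,e/L)\exp\Psi(z,e/L).
$$
Shifting $e$ by one gives
$\langle z\varphi\rangle=\zeta\langle\mathcal T\varphi\rangle$, where
$$
\mathcal T\varphi(z,\xi)=\omega(\xi)
\exp\big(\Psi(z,\xi+1/L)-\Psi(z,\xi)\big)\,\varphi(z,\xi+1/L).
$$
If $\varphi$ does not depend on $z$, the rule
$e[z^e]=[z^e]z\partial_z$ gives
$\langle\xi\varphi\rangle=\langle z\varphi\,\partial_z\Psi/L\rangle$.

Now write
$\varphi=\varphi(0,0)+z\varphi_1(z,\xi)+\xi\varphi_2(\xi)$. The two
identities combine to
\begin{equation} \label{E:Iterate}
\langle\varphi\rangle=\varphi(0,0)\langle1\rangle
+\zeta\langle\mathcal K\varphi\rangle,\qquad
\mathcal K\varphi=\mathcal T\big(\varphi_1+\varphi_2\,\partial_z\Psi/L\big).
\end{equation}
By the maximum principle, $|\varphi_1|$ and $|\varphi_2|$ are at most
$4R^{-1}\sup|\varphi|$. By Cauchy's estimate, $\partial_z\Psi/L$ and
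$\Psi(z,\xi+1/L)-\Psi(z,\xi)$ are bounded in terms of $R$ and $C_0$.
Hence $\mathcal K\varphi$ is holomorphic on $|z|\leq R$,
$|\xi|\leq R'-1/L$, and it is bounded there by
$C_2\varepsilon_0\sup|\varphi|$.

Starting from $\varphi=\xi$ and $R'=R$, we can apply \eqref{E:Iterate}
repeatedly, because $K+1$ steps reduce $R'$ by at most $R/2$. We get
$$
\zeta\frac{d}{d\zeta}\langle1\rangle=L\langle\xi\rangle
=L\,\langle1\rangle\sum_{k=1}^K\zeta^k\,(\mathcal K^k\xi)(0,0).
$$
Dividing by $\langle1\rangle$ proves the lemma.
\end{proof}

Put $R=\min(z_0/2,1/16)$. Our last requirement on $\eta$ is
$\eta\leq R/4$. A superscript $+$ denotes a quantity attached to
$(g,\mu^+)$, for which $L$ and $r$ become $L+1$ and $r+1$.

\begin{proposition} \label{Log}
For $1\leq k\leq K$ we have
$$
|f_k|\leq L(C\varepsilon)^k,\qquad|f_k^+-f_k|\leq(C\varepsilon)^k.
$$
\end{proposition}

\begin{proof}
We have $\Gamma'(w)/\Gamma(w)=\log w+O(1)$ for $\re w\geq1$. Also
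$s\log(1+sL)=s\log L+O(1)$ uniformly for $s\in[0,1]$. So
\eqref{E:Omega} gives
$$
\frac{\Omega'(m)}{\Omega(m)}=\frac{r-1}m-\log L+O(1)
\qquad\text{for }|m-L|\leq L/2.
$$
On this disc $\re(1/m)\geq2/(3L)$. Since $r-1\geq2g$, the function
$$
Q(m)=\frac{\Omega(m-1)}{L\,\Omega(m)}
$$
satisfies $|Q|\leq C\varepsilon$ for $|m-L|\leq L/4$.

Put $m=L(1-\xi)$. By \eqref{E:a}, the polynomial $\Sigma$ is the sum in
Lemma \ref{Formal} for
$$
\Psi=\Phi(z,m),\qquad\omega=Q(m).
$$
This proves the first bound. Since $\Omega^+(m)=\alpha m\,\Omega(m)$,
the polynomial $\Sigma^+$ modulo $\zeta^{K+1}$ is the same sum for
$$
\Psi^+=\Phi^+(z,m+1),\qquad\omega^+=\frac m{m+1}\,Q(m+1).
$$
Lemma \ref{Polymer} and Cauchy's estimate give $|\Psi^+-\Psi|\leq C$ and
$|\omega^+-\omega|\leq C\varepsilon/L$ for $|z|,|\xi|\leq2R$.

For $|\tau|\leq1$, apply Lemma \ref{Formal} to
$\Psi+\tau L(\Psi^+-\Psi)$ and $\omega+\tau L(\omega^+-\omega)$. The
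$k$-th coefficient of the logarithm is holomorphic in $\tau$ and bounded
by $L(C\varepsilon)^k$. It equals $f_k$ at $\tau=0$ and $f_k^+$ at
$\tau=1/L$. The second bound follows from the Schwarz lemma.
\end{proof}

\section{Real-Rootedness} \label{Sec7}

We now prove part (1) of Theorem \ref{Main}. The hypothesis $g\geq Cd$
allows us to assume that $\varepsilon$ is smaller than any given
constant. We allow $K=0$ again. Put $F(\zeta)=\sum_{k=1}^Kf_k\zeta^k$,
and define the phase
$$
\vartheta(s)=\pi Ls+\im F(\exp(-i\pi s))
=\pi Ls-\sum_{k=1}^Kf_k\sin(k\pi s).
$$
It is continuous on $[0,1]$, with $\vartheta(0)=0$ and
$\vartheta(1)=\pi L$. Since $|\sin(k\pi s)|\leq k\sin(\pi s)$,
Proposition \ref{Log} gives
\begin{equation} \label{E:Phase}
|\vartheta(s)-\pi Ls|\leq C\varepsilon L\min(s,1-s).
\end{equation}

\begin{proposition} \label{Sine}
For $s\in[0,1]$, the number $-P(s)$ is a positive multiple of
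$\sin\vartheta(s)+E(s)$, where $|E(s)|\leq(C\varepsilon^c)^d$.
\end{proposition}

\begin{proof}
The polynomial $\Sigma$ is the Taylor polynomial of degree $K$ of
$\exp F$. With the constant $C$ of Proposition \ref{Log}, we have
$|F|\leq L$ for $|\zeta|\leq1/(2C\varepsilon)$. Cauchy's estimate gives,
for $|\zeta|=1$,
$$
|\Sigma(\zeta)-\exp F(\zeta)|\leq2\exp(L)(2C\varepsilon)^{K+1},
\qquad|\exp F(\zeta)|\geq\exp(-L).
$$
Moreover $K+1\geq\eta d/2$. The sum in Proposition \ref{Contour} is the
imaginary part of $\exp(i\pi Ls)\Sigma(\zeta)$ at
$\zeta=\exp(-i\pi s)$. Replace $\Sigma$ by $\exp F$ and divide by
$|\exp F(\zeta)|$.
\end{proof}

Take $\varepsilon$ so small that $|E|\leq1/(100d)$, and that the
constant $C\varepsilon$ in \eqref{E:Phase} is at most $1$. The phase
takes the value $\pi/2$, so $P$ is not the zero polynomial.

For $1\leq k\leq L-1$, let $\beta_k$ be the first point where
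$\vartheta=(k+\frac12)\pi$. Let $\beta_k'$ be the last point before it
where $\vartheta=(k-\frac12)\pi$. The intervals $(\beta_k',\beta_k)$ are
disjoint and increasing, and $|\vartheta-k\pi|<\pi/2$ on the $k$-th one.
By Proposition \ref{Sine}, the polynomial $P$ has opposite signs at the
two ends of each interval. So it has a root $s_k\in(\beta_k',\beta_k)$.

Together with \eqref{E:Ends}, this gives $L+1=d$ distinct roots of a
nonzero polynomial of degree at most $d$. They are all its roots, and
they are simple. By \eqref{E:P}, the polynomial $H_g(\mu;t)$ has degree
$d-1$, with roots $0$ and $t_k=-(1-s_k)/s_k$.

At $s_k$ we have $\sin\vartheta=-E$ and
$\pi/2<\vartheta<\pi L-\pi/2$. Using \eqref{E:Phase}, we deduce
\begin{equation} \label{E:Root}
|\vartheta(s_k)-k\pi|\leq2|E(s_k)|,\qquad
\min(s_k,1-s_k)\geq\frac1{4L}.
\end{equation}
These inequalities and \eqref{E:Phase} give
$$
|s_k-k/L|\leq C\varepsilon^c\min(s_k,1-s_k).
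$$
So $t_k=-\frac{L-k}{k}(1+O(\varepsilon^c))$, which completes the proof
of part (1).

\section{Interlacing} \label{Sec8}

The results of Section \ref{Sec7} apply to $\mu^+$ as well, with
$\varepsilon^+=\exp(-g/(d+1))\leq\sqrt\varepsilon$. In particular $P^+$
has exactly $L$ roots in $(0,1)$. For $L=1$ there is nothing more to
prove, so let $L\geq2$.

We compare the two phases. The integer $K^+$ equals $K$ or $K+1$. In
the second case the additional coefficient satisfies
$$
|f_{K+1}^+|\leq(L+1)(C\varepsilon^+)^{K+1}\leq(C'\sqrt\varepsilon)^{K+1},
$$
because $L+1\leq2(K+1)/\eta$. The other coefficients are compared in
Proposition \ref{Log}. Therefore
$$
|\vartheta^+(s)-\vartheta(s)-\pi s|
\leq C\sqrt\varepsilon\,\sin(\pi s)\leq\frac\pi2\min(s,1-s)
$$
for $\varepsilon$ small. Combining this with \eqref{E:Root} and
$|E|\leq1/(100d)$, we get
$$
k\pi+\frac1{3L}\leq\vartheta^+(s_k)\leq(k+1)\pi-\frac1{3L},
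\qquad1\leq k\leq L-1.
$$
Hence $(-1)^k\sin\vartheta^+(s_k)\geq1/(5L)>|E^+(s_k)|$. By
Proposition \ref{Sine}, the sign of $-P^+(s_k)$ is $(-1)^k$.

The phase $\vartheta^+$ runs from $0$ to $(L+1)\pi$. So it takes the
value $\pi/2$ at a point of $(0,s_1)$, where $-P^+$ is positive. It also
takes the value $(L+\frac12)\pi$ at a point of $(s_{L-1},1)$, where
$-P^+$ has sign $(-1)^L$. It follows that $P^+$ has a root in each of
the $L$ intervals
$$
(0,s_1),\ (s_1,s_2),\ \dots,\ (s_{L-1},1).
$$
Returning to the variable $t$, we obtain part (2) of
Theorem \ref{Main}.

\end{document}
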